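\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofof}[1]{\medbreak\noindent{\bf Proof of #1.} }

\title{Sparse factor of IID percolations on trees are thin:\\
a proof without entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cs\'oka, Mester and Pete (2025) deduced from entropy inequalities that regular trees have the ``sparse implies thin'' property: a weak limit of factor of IID percolations whose clusters are $\eta$-non-hyperfinite cannot have arbitrarily small density. We give a short direct proof, for every unimodular transitive group action on the $d$-regular tree, with the explicit lower bound $4^{-d/\eta}$ on the density. The key estimate comes from one product of likelihood ratios, one mass transport, and Jensen's inequality.

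Their theorem also covers typical processes. For these, a classical union bound suffices, and gives the lower bound $4^{-(d+2)/\eta}$.
\end{abstract}

\section{Introduction and results}

Let $\T_d$ be the $d$-regular tree, $d\ge 3$, with vertex set $V$ and root $o$, and let a group $\Gamma$ act on it by automorphisms, transitively and unimodularly. Thus the {\bf Mass Transport Principle} holds: if each $x\in V$ sends a random mass $F(x,y)\ge 0$ to each $y\in V$, and $\E F(\gamma x,\gamma y)=\E F(x,y)$ for all $\gamma\in\Gamma$, then $o$ sends and receives the same expected total mass. See \cite{BLPS} or \cite[Chapter 8]{LP}. For a $\Gamma$-invariant {\bf site percolation} $\omega\subseteq V$, the {\bf density} and the {\bf average degree} are
$$
\eps=\eps(\omega):=\P(o\in\omega),\qquad
D=D(\omega):=\E\bigl(\deg_\omega(o)\bigm| o\in\omega\bigr).
$$
We always assume $\eps>0$. An edge is open if both of its endpoints are in $\omega$, and $\cC_x$ is the cluster of $x\in\omega$. All logarithms are in base 2.

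Given $o\in\omega$, the cluster $\cC_o$ is a unimodular random rooted graph. Following \cite{CsMP}, for $\eta>0$ we call it, and also $\omega$, {\bf $\eta$-non-hyperfinite} if any jointly unimodular set of vertices whose removal leaves only finite components contains the root with probability greater than $\eta$. In particular, if $K\subseteq\omega$, the pair $(\omega,K)$ is invariant, and $\omega\setminus K$ has only finite clusters, then
\begin{equation}\label{e.nh}
\P(o\in K\mid o\in\omega)>\eta.
\end{equation}
This is all we will use. By averaging, it also holds if $\eta$-non-hyperfiniteness is required of each ergodic component of $\cC_o$ separately.

A percolation is a {\bf factor of IID (FIID)} if it is a $\Gamma$-equivariant measurable function of independent uniform labels $U_v\in[0,1]$, $v\in V$.\footnote{This includes factors of edge labels. Each vertex can split its label into $d+1$ independent ones, rank its neighbours by their first labels, and pass its other $d$ labels to its edges in that order. Each edge then adds the two labels it receives modulo 1.} A {\bf weak FIID} is a weak limit of FIIDs. An $\Aut(\T_d)$-invariant percolation $\omega$ is {\bf typical} \cite{BSz} if, along some sequence of values of $n$, independent uniform random $d$-regular graphs $G_{n,d}$ on $n$ vertices almost surely have vertex subsets $S_n$ such that $(G_{n,d},S_n)\to(\T_d,\omega)$ in the Benjamini--Schramm sense. In this case we take $\Gamma=\Aut(\T_d)$.

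Our purpose is to give a simple proof of the following result of Cs\'oka, Mester and Pete \cite[Theorem 1.2]{CsMP}, stated there with an unspecified positive lower bound.

\begin{theorem}[Sparse implies thin on trees]\label{t.main}
Let $\omega$ be an $\eta$-non-hyperfinite site percolation on $\T_d$.

\noindent{\bf (a)} If $\omega$ is a weak FIID, for any transitive unimodular $\Gamma$, then $\eps(\omega)\ge 4^{-d/\eta}$.

\noindent{\bf (b)} If $\omega$ is typical, then $\eps(\omega)\ge 4^{-(d+2)/\eta}$.
\end{theorem}

The motivation in \cite{CsMP} was the theorem of Chifan and Ioana \cite{ChI}, by which the non-hyperfinite clusters of a FIID percolation on a Cayley graph have only countably many {\bf indistinguishability classes}. On the tree, part (a) allows at most $4^{d/\eta}$ classes of $\eta$-non-hyperfinite clusters, since mutually exclusive cluster properties select disjoint FIID percolations.

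The original proof rests on the {\bf star-vertex entropy inequality}, imported from Cs\'oka, Harangi and Vir\'ag \cite{CsHV} for part (a) and from Backhausz and Szegedy \cite{BSz} for part (b). Expanding the entropy of a star as $\eps\to0$ then gives $D\le 2+o(1)$. We know of two other routes. Fr\k{a}czyk \cite{Fr} extended the result for weak FIIDs to all exact groups, by developing entropy support maps and a theory of infinitesimal containment. Greb\'ik and Lutz \cite{GL} point out that, for free groups, the degree bound follows from small set expansion in random regular graphs \cite[Theorem 4.16]{HLW} combined with graph limit theory. That route requires a finite random model suited to $\Gamma$, and a transfer of the factor to that model.

We also go through a degree bound. For weak FIIDs we prove it on the tree itself, for all $\Gamma$ at once, with no entropy, isoperimetry, asymptotic expansion or finite model.

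\begin{proposition}[Low density forces low degree]\label{p.degree}
\ \\
{\bf (a)} Every weak FIID percolation on $\T_d$ satisfies $(D-2)\log(1/\eps)\le 2d$.\\
{\bf (b)} Every typical percolation on $\T_d$ satisfies $(D-2)\log(1/\eps)\le 2d+4$.
\end{proposition}

Here is the idea of part (a). As the labels are revealed, each edge bets at fair odds that it will be open, so an open edge multiplies its capital by at least $1/\eps$. Credit to each endpoint the bets on the labels that lie across the edge from it. The bets credited to a given vertex concern disjoint branches of the tree, so together they still form a fair game. On an event of probability $\eps$, a fair game pays a factor of at most $1/\eps$ on average. Hence an open vertex can account for only about one open edge.

Revealing the labels in a random order, so that mass transport applies, is an idea from \cite{CsHV}, also used in \cite{Fr}. The logarithms of our likelihood ratios are pointwise relatives of the information gains in those papers. The step that we have not seen elsewhere, and which replaces the entropy inequality, is to cut the product of these ratios at an edge and multiply the halves around a vertex. Part (b) is the classical first moment bound for random regular graphs, as in \cite{Bol88,HLW}. The remaining ingredient is a form of the well-known relation between degrees and ends in invariant forests \cite{Hag,BLPS,AL}. We claim no novelty for these last two arguments, but give both in full.

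\begin{lemma}[Non-hyperfiniteness forces high degree]\label{l.ends}
If an invariant percolation on $\T_d$ is $\eta$-non-hyperfinite and has only infinite clusters, then $D\ge 2+\eta$.
\end{lemma}

In Section~\ref{s.reduction} we prove Lemma~\ref{l.ends} and reduce Theorem~\ref{t.main} to Proposition~\ref{p.degree}. The proposition is proved in Section~\ref{s.ratios}, which can be read first.

\section{Proofs of the degree criterion and the theorem}\label{s.reduction}

\proofof{Lemma~\ref{l.ends}}
For $x\in\omega$, let $j(x)\ge1$ be the number of infinite components of $\cC_x\setminus\{x\}$. Let $x$ send mass 1 to each neighbour that lies in a finite component of $\cC_x\setminus\{x\}$. Then $x$ sends $\deg_\omega(x)-j(x)$ in total, while it receives 1 if $j(x)=1$ and nothing otherwise. By the Mass Transport Principle,
$$
D=\E\bigl(\max\{j(o),2\}\bigm| o\in\omega\bigr)\ \ge\ 2+\P\bigl(j(o)\ge3\bigm| o\in\omega\bigr).
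$$
Remove all vertices with $j\ge3$. In what remains, at most two infinite simple paths start from any vertex, since the union of three would contain a vertex with $j\ge3$. Now also remove each vertex independently with probability $s>0$. Almost surely this cuts all of these countably many paths, leaving only finite clusters. So \eqref{e.nh} gives $\eta<D-2+s$, and we let $s\to0$.
\qed

\medskip
Note that $\eps$ and $\eps D$ are expectations of functions of finitely many sites. Hence both inequalities of Proposition~\ref{p.degree} pass to weak limits of positive density.

\proofof{Theorem~\ref{t.main}}
Let $\omega'$ be the union of the infinite clusters of $\omega$. It has positive density and is $\eta$-non-hyperfinite, since any set that cuts $\omega'$ into finite pieces does the same to $\omega$. Thus $D(\omega')\ge2+\eta$ by Lemma~\ref{l.ends}.

Erasing the clusters with fewer than $k$ vertices is a local rule, so it preserves being a weak FIID and being typical. Letting $k\to\infty$, we see that the relevant inequality of Proposition~\ref{p.degree} holds for $\omega'$. Therefore $\eta\log(1/\eps(\omega'))$ is at most $2d$ in case (a), and at most $2d+4$ in case (b). As $\eps(\omega)\ge\eps(\omega')$, the theorem follows.
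\qed

\section{Using likelihood ratios and a union bound}\label{s.ratios}

\proofof{Proposition~\ref{p.degree}~(a)}
Since the inequality passes to weak limits, we may assume that $\omega$ is a FIID. We may further assume that the labels $U_v$ are uniform on a finite set, and that the state of a vertex depends only on the labels within some distance $R$. Indeed, declare $x$ open if $x\in\omega$ has conditional probability above $1/2$ given the first $R$ binary digits of the labels within distance $R$ of $x$. This rule is equivariant, and its output tends to $\omega$ almost surely as $R\to\infty$, by martingale convergence.

Let $\prec$ be the random order on $V$ given by IID uniform times, independent of the labels. For an edge $e$ and a vertex $v$, define the likelihood ratio
$$
r_e(v):=\frac{\P\bigl(e\text{ is open}\bigm|{\prec},\ (U_u)_{u\preceq v}\bigr)}
{\P\bigl(e\text{ is open}\bigm|{\prec},\ (U_u)_{u\prec v}\bigr)}\,,
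\qquad\text{with }\ \frac00:=1.
$$
It has mean 1 given the order and the labels before $v$, and it equals 1 unless $v$ is within distance $R$ of $e$. For neighbours $x,y$, put
$$
Z(x,y):=\prod_{v\text{ closer to }y\text{ than to }x} r_{xy}(v).
$$

The two sides of an edge partition $V$, so the product $Z(x,y)Z(y,x)$ telescopes:
\begin{equation}\label{e.edge}
Z(x,y)\,Z(y,x)=\frac1{\P(xy\text{ is open})}\ge\frac1\eps
\qquad\text{whenever $xy$ is open.}
\end{equation}

The branches at $o$ are disjoint, so for any set $N$ of neighbours of $o$, the finite product $\prod_{y\in N}Z(o,y)$ contains at most one ratio $r_e(v)$ for each $v$. Fixing the order and integrating out the labels from the last to the first, we see that this product has mean 1. Summing over the $2^d$ sets $N$ gives
\begin{equation}\label{e.vertex}
\E\prod_{y\sim o}\bigl(1+Z(o,y)\bigr)=2^d.
\end{equation}

Now let $x$ send mass $\log(1+Z(x,y))$ to $y$ whenever $xy$ is an open edge. This rule is equivariant in the labels and the order. By \eqref{e.edge}, the two masses crossing an open edge add up to at least $\log(1/\eps)$. So the mass sent by $o$ plus the mass received by $o$ has expectation at least $\eps D\log(1/\eps)$. The Mass Transport Principle, followed by Jensen's inequality and \eqref{e.vertex}, yields
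$$
D\log\frac1\eps
\ \le\ 2\,\E\Bigl(\log\prod_{y\sim o}\bigl(1+Z(o,y)\bigr)\Bigm| o\in\omega\Bigr)
\ \le\ 2\log\frac{2^d}{\eps}\,,
$$
which is the claim.
\qed

\proofof{Proposition~\ref{p.degree}~(b)}
Give each of $n$ vertices $d$ half-edges, with $dn$ even, and pair the half-edges uniformly at random. The resulting graph is simple with probability bounded away from 0 as $n\to\infty$, and conditioned on being simple it is $G_{n,d}$ \cite{Bol80}.

Fix a set $S$ of $k\le n/2$ vertices, and reveal the partners of its half-edges one at a time, in at most $dk$ steps. Each step uses up at least as many half-edges inside $S$ as outside. Hence, whatever the past, the next partner is in $S$ with probability at most $k/n$. So $S$ spans at least $m$ edges with probability at most $2^{dk}(k/n)^m$.

Let $0<\delta\le d$ and $c:=4^{-(d+2)/\delta}<1/2$. As $\binom nk\le(3n/k)^k$, the probability that some nonempty set of at most $cn$ vertices induces average degree at least $2+\delta$ is at most
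$$
\sum_{1\le k\le cn}\Bigl(\frac{3n}{k}\Bigr)^k\,2^{dk}\Bigl(\frac kn\Bigr)^{(1+\delta/2)k}
=\sum_{1\le k\le cn}\Bigl(3\cdot2^d\,(k/n)^{\delta/2}\Bigr)^k.
$$
The $k$th term is at most $(3/4)^k$, and tends to 0 for each fixed $k$, so the sum tends to 0. Thus, along any sequence of values of $n$, almost surely infinitely many of the graphs $G_{n,d}$ contain no such set.

Finally, let $\omega$ be typical. We may assume $D>2$; take $0<\delta<D-2$. The sets $S_n$ approximating $\omega$ have $|S_n|/n\to\eps$, and their induced average degrees tend to $D$. Hence $\eps\ge c$, that is, $\delta\log(1/\eps)\le2d+4$. Letting $\delta\to D-2$ completes the proof.
\qed

\begin{thebibliography}{CsMP25}

\bibitem[AL07]{AL}
D.~Aldous and R.~Lyons.
Processes on unimodular random networks.
{\em Electron. J. Probab.} 12 (2007), 1454--1508.

\bibitem[BSz18]{BSz}
\'A.~Backhausz and B.~Szegedy.
On large-girth regular graphs and random processes on trees.
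{\em Random Structures Algorithms} 53 (2018), 389--416.

\bibitem[BLPS99]{BLPS}
I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm.
Group-invariant percolation on graphs.
{\em Geom. Funct. Anal.} 9 (1999), 29--66.

\bibitem[Bol80]{Bol80}
B.~Bollob\'as.
A probabilistic proof of an asymptotic formula for the number of labelled regular graphs.
{\em European J. Combin.} 1 (1980), 311--316.

\bibitem[Bol88]{Bol88}
B.~Bollob\'as.
The isoperimetric number of random regular graphs.
{\em European J. Combin.} 9 (1988), 241--244.

\bibitem[ChI10]{ChI}
I.~Chifan and A.~Ioana.
Ergodic subequivalence relations induced by a Bernoulli action.
{\em Geom. Funct. Anal.} 20 (2010), 53--67.

\bibitem[CsHV20]{CsHV}
E.~Cs\'oka, V.~Harangi and B.~Vir\'ag.
Entropy and expansion.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020), 2428--2444.

\bibitem[CsMP25]{CsMP}
E.~Cs\'oka, P.~Mester and G.~Pete.
Quantitative indistinguishability and sparse and dense clusters in factor of IID percolations.
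{\tt arXiv:2512.07740}, 2025.

\bibitem[Fr25]{Fr}
M.~Fr\k{a}czyk.
Infinitesimal containment and sparse factors of iid.
{\tt arXiv:2512.09301}, 2025.

\bibitem[GL26]{GL}
J.~Greb\'ik and P.~Lutz.
Measure hyperfiniteness and lossless expansion.
{\tt arXiv:2612.23305}, 2026.

\bibitem[H\"ag97]{Hag}
O.~H\"aggstr\"om.
Infinite clusters in dependent automorphism invariant percolation on trees.
{\em Ann. Probab.} 25 (1997), 1423--1436.

\bibitem[HLW06]{HLW}
S.~Hoory, N.~Linial and A.~Wigderson.
Expander graphs and their applications.
{\em Bull. Amer. Math. Soc.} 43 (2006), 439--561.

\bibitem[LP16]{LP}
R.~Lyons and Y.~Peres.
{\em Probability on Trees and Networks.}
Cambridge University Press, 2016.

\end{thebibliography}

\end{document}
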